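\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathsf T}
\newcommand{\PP}{\mathcal P}
\newcommand{\MM}{\mathcal M}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fac}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title{Sign conditions characterize the stability\\ of complex-balanced equilibria\\ for almost all rate constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For generalized mass-action systems, sign vectors decide whether complex-balanced equilibria exist and are unique. The known sign conditions for stability concern only the linearization and, beyond the plane, need an additional symmetry of the Jacobian matrix.

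We show that stability for almost all rate constants is decided by finitely many signs, for any number of species, any deficiency, and any conservation laws. First, a condition on minors guarantees linear stability unless three time scales are comparable. In logarithmic parameters, the exceptions lie within bounded distance of a set of codimension two, and this is sharp. The condition is also necessary if the kinetic orders may be perturbed. Second, a stronger condition, obtained by eliminating species one at a time, yields Lyapunov functions. For almost all rate constants, the equilibrium then attracts a region of any prescribed logarithmic radius, even under bounded modulation of the fluxes. For generic kinetic orders, this condition is necessary as well. Both conditions are open, depend on the graph only through its components, and hold for classical mass-action kinetics.

\smallskip\noindent
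{\bf Keywords:} reaction networks, generalized mass-action kinetics, complex balance, sign vectors, Lyapunov functions, time scales
\end{abstract}

\section{Introduction}

Under classical mass-action kinetics, complex balance determines the dynamics of a reaction network. Horn and Jackson~\cite{HJ} showed that a complex-balanced equilibrium (CBE) is the only positive steady state in its stoichiometric class and that it is asymptotically stable. Recent preprints on persistence and permanence~\cite{OA1,OA2} supply the missing step towards global convergence.

In generalized mass-action systems~\cite{MR12,MR14}, the kinetic orders need not equal the stoichiometric coefficients. Such systems describe non-ideal kinetics, translated networks, and many models from ecology and epidemiology. Existence and uniqueness of CBE have been characterized in terms of sign vectors~\cite{MR12,MHR}. Stability has resisted this approach, since the entropy is no longer a Lyapunov function.

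Necessary conditions for linear stability are given in~\cite{BMR}. The work closest to ours is by M\"uller and Regensburger~\cite{MR22}. They give a sign-vector condition under which the negative of the Jacobian matrix is a $P$-matrix. Beyond the plane, they assume in addition that this matrix is sign-symmetric and conclude with Carlson's theorem~\cite{Ca}. Nonlinear results are available for special classes, such as planar S-systems~\cite{BHMR} and networks with piecewise linear Lyapunov functions~\cite{AA,BG}.

A small example shows why the $P$-matrix property is not enough, and also by how little it fails.

{\em Example I.} Consider the reactions $\mathsf 0\rightleftarrows\mathsf X_i$ with the kinetics
\[
\dot x_i=k_i^+-k_i^-\,x_i\,x_{i-1}^3,\qquad i\in\mathbb Z/3 .
\]
There is a unique CBE $x^*$, and the negative of its Jacobian matrix is a $P$-matrix. With the turnover rates $r_i=k_i^+/x_i^*$, the characteristic polynomial is $\prod_i(\lambda+r_i)+27r_1r_2r_3$. It has roots with positive real part exactly when
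\[
(r_1+r_2+r_3)(r_1^{-1}+r_2^{-1}+r_3^{-1})<28 .
\]
Hence instability occurs, but only if all three turnover rates are comparable.

We prove that this is the general picture, and we extend it to the nonlinear dynamics. Rate constants are measured on a logarithmic scale, and ``almost all'' refers to asymptotic density on that scale. There are two main results.

\begin{itemize}
\item Theorem~\ref{thm:lin} concerns a sign condition (C1) on the minors of the stoichiometric and kinetic-order matrices. Under (C1), a CBE is linearly stable unless three relaxation rates lie within a fixed factor of each other. No symmetry is assumed. If (C1) fails, then arbitrarily small changes of the kinetic orders produce instability on a set of positive density.

\item Theorem~\ref{thm:nonlin} concerns an iterated sign condition (C2). Under (C2), and for every $R$, almost every CBE attracts all states in its class with $|\ln(x/x^*)|\le R$. The overshoot is bounded independently of $R$, and the fluxes may vary in time. If (C2) fails strictly, then periodic fluxes destabilize the CBE, however well the time scales are separated.
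\end{itemize}

Corollary~\ref{cor:def0} states the consequence for networks of deficiency zero. By Example~I, ``almost all'' cannot be replaced by ``all''. We do not prove attraction of the entire class, since the exceptional set of rate constants depends on $R$.

Several ideas come from earlier work. Stabilization of a single matrix by separating time scales goes back to Fisher and Fuller~\cite{FF}; see also~\cite{KK}, and see~\cite{GR} for networks with well separated constants. The use of orders of monomials is from~\cite{Mu,MR22}. Condition (C2) is a paired form of Fourier--Motzkin elimination~\cite{Zi}. Convexified slow limits appear in~\cite{AV}, and our Lyapunov function uses correctors in the manner of the perturbed test function method~\cite{Ev}. To our knowledge, condition (C2), the comparison of minors in Proposition~\ref{pro:comp}, and both theorems are new.

\paragraph{Organization of the work.}
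Section~\ref{sec:gmas} introduces generalized mass-action systems, recalls previous results, and defines the two sign conditions. Section~\ref{sec:main} contains the main results. We treat linear stability in~\ref{sec:lin} and nonlinear stability in~\ref{sec:nonlin}. In~\ref{sec:def0}, we turn to deficiency zero and to examples, and in~\ref{sec:epi}, we compare the conditions.

\paragraph{Notation.}
Logarithms, exponentials, quotients, and inequalities of vectors are taken componentwise, and $|\cdot|$ is the maximum norm. Unit vectors are denoted by $e_i$, and $1_U$ is the indicator vector of a set $U$. For a matrix $A$, we write $A_I$ for the rows in $I$, $A_{I,F}$ for the submatrix with rows $I$ and columns $F$, and $A[I]=A_{I,I}$. We write $a\asymp b$ if $C^{-1}b\le a\le Cb$ with a constant $C$ that does not depend on the rate constants or the equilibrium. For a set $\mathcal T$ of sign vectors, $\mathcal T^\downarrow$ consists of the sign vectors obtained by setting some entries of an element of $\mathcal T$ to zero.

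\section{Generalized mass-action systems}\label{sec:gmas}

Let $G=(V,E)$ be a simple digraph. Every vertex $i$ carries a stoichiometric complex $y(i)\in\R^n$ and a kinetic-order complex $\tilde y(i)\in\R^n$. These are the columns of the matrices $Y$ and $\tilde Y$. Rate constants $k\in\R^E_>$ define the system
\begin{equation}\label{eq:ode}
\dot x=\sum_{(i\to i')\in E}k_{i\to i'}\,x^{\tilde y(i)}\,\big(y(i')-y(i)\big),\qquad x\in\R^n_> .
\end{equation}

As in~\cite{MR22}, we fix $Y$, $\tilde Y$, and the partition of $V$ into components, but not the edges. A graph is {\em admissible} if it has these components and each of them is strongly connected. Let $\Omega$ be the set of ordered pairs of distinct vertices in the same component. We call $(V,\Omega)$ the complete graph and write $I_\Omega$ for its incidence matrix. Put
\[
N=YI_\Omega,\qquad \tilde N=\tilde YI_\Omega,\qquad S=\im N,\qquad \tilde S=\im\tilde N,
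\]
and assume $s=\dim S\ge1$. Solutions stay in their {\em stoichiometric class} $(x(0)+S)\cap\R^n_>$. If there are $\ell$ components, the deficiencies are $\delta=|V|-\ell-\dim S$ and $\tilde\delta=|V|-\ell-\dim\tilde S$.

A {\em flux} on $G$ is a vector $\kappa\in\R^E_>$ whose inflow equals its outflow at every vertex. A point $x^*\in\R^n_>$ is a CBE if $\kappa_{i\to i'}=k_{i\to i'}(x^*)^{\tilde y(i)}$ is a flux. Conversely, every pair $(\kappa,x^*)$ determines rate constants for which $x^*$ is a CBE. We use these pairs as parameters. With $u=\ln(x/x^*)$, system~\eqref{eq:ode} reads
\begin{equation}\label{eq:flux}
\dot x=f_\kappa(u)=-YL_\kappa\exp(\tilde Y^\T u),\qquad
L_\kappa=\sum_{(i\to i')\in E}\kappa_{i\to i'}\,(e_i-e_{i'})\,e_i^\T .
\end{equation}
The Jacobian matrix at $x^*$ is
\[
J=-M_\kappa D,\qquad M_\kappa=YL_\kappa\tilde Y^\T,\qquad D=\diag(1/x^*).
\]
The CBE is {\em linearly stable} if all eigenvalues of $J|_S$ have negative real part.

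\subsection{Previous results on complex-balanced equilibria}

\begin{thm}[\cite{MR14}]\label{thm:exist}
An admissible graph has a CBE for all rate constants if and only if $\tilde\delta=0$. If $x^*$ is a CBE, then the CBE are exactly the points $x$ with $\ln(x/x^*)\in\tilde S^\perp$.
\end{thm}

\begin{thm}[\cite{MHR}]
An admissible graph has exactly one CBE in every class, for all rate constants and all small perturbations of $\tilde Y$, if and only if $\delta=\tilde\delta=0$ and $\sign(S)\subseteq\sign(\tilde S)^\downarrow$.
\end{thm}

\begin{thm}[\cite{MR22}]\label{thm:MR}
Let $S=\tilde S=\R^n$. Assume that, for every nonzero $\tilde z$, there is $z$ in the closure of the orthant of $\tilde z$ such that $\sign(N^\T z)$ is nonzero and comparable with $\sign(\tilde N^\T\tilde z)$. Then $-J$ is a $P$-matrix at every CBE. If $n=2$ or if $J$ is sign-symmetric, then the CBE is linearly stable.
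\end{thm}

Here, a $P$-matrix has positive principal minors, and $J$ is sign-symmetric if $\det J_{I,I'}\det J_{I',I}\ge0$ whenever $|I|=|I'|$. Two sign vectors are comparable if one arises from the other by setting entries to zero.

\subsection{Three properties of the graph Laplacian}

Parts (i) and (ii) of the next lemma are versions of the monomial order argument in~\cite{Mu,MR22}.

\begin{lem}\label{lem:lap}
Let $\kappa$ be a flux on an admissible graph, $L=L_\kappa$, and $h,\zeta,\zeta'\in\R^V$.
\begin{itemize}
\item[(i)] There is $c\in\R^\Omega_\ge$, depending on $h$, with $Lh=I_\Omega\diag(c)I_\Omega^\T h$.
\item[(ii)] Let $\gamma>0$. If $\zeta_i>\zeta_{i'}$ implies $h_i\ge h_{i'}+\gamma$ for all $(i,i')\in\Omega$, then
\[
\zeta^\T Lh\ \ge\ \frac\gamma2\sum_{(i\to i')\in E}\kappa_{i\to i'}\,|\zeta_i-\zeta_{i'}| .
\]
\item[(iii)] We have $\zeta^\T L\zeta=\frac12\sum\kappa_{i\to i'}(\zeta_i-\zeta_{i'})^2$ and
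\[
|\zeta^\T(L-L^\T)\zeta'|\le C\,(\zeta^\T L\zeta)^{1/2}(\zeta'^\T L\zeta')^{1/2},
\]
where $C$ depends only on $|V|$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that there is one component. Then $L$ and $L^\T$ annihilate constant vectors. Recall that every flux is a positive combination of unit flows around cycles.

(i) It suffices to treat one cycle. We have $Lh=\int L1_{U_t}\,dt$ with $U_t=\{i: h_i>t\}$. The vector $L1_{U_t}$ is the sum of $e_i-e_{i'}$ over the edges of the cycle that start in $U_t$. Along a maximal run of such edges, the sum telescopes. It gives zero or a vector $e_a-e_b$ with $a\in U_t$ and $b\notin U_t$. Hence $Lh$ is a nonnegative combination of vectors $e_a-e_b$ with $h_a>h_b$.

(ii) Let $U_t=\{i:\zeta_i>t\}$. The flux $\Phi_t$ that leaves $U_t$ equals the flux that enters it. Therefore $1_{U_t}^\T Lh\ge\gamma\Phi_t$. Integrate over $t$ and use $\int\Phi_t\,dt=\frac12\sum\kappa_{i\to i'}|\zeta_i-\zeta_{i'}|$.

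(iii) The identity follows from the balance at every vertex. For one cycle, both sides of the inequality depend only on the values of $\zeta,\zeta'$ on the cycle, modulo constants. On that quotient, $\zeta^\T L\zeta$ is positive definite, so the inequality holds with some $C$. Sum over the cycles and apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Two sign conditions}\label{sec:cond}

\begin{dfn}
Condition (C1) holds if, for all sets $I$ of species and $F\subseteq\Omega$ with $|I|=|F|$,
\[
\det N_{I,F}\ne0\quad\Longrightarrow\quad\det N_{I,F}\,\det\tilde N_{I,F}>0 .
\]
\end{dfn}

By the description of the closure condition through maximal minors in~\cite{MHR}, (C1) can be written as
\[
\sign\{(z,N^\T z):z\in\R^n\}\subseteq\big(\sign\{(z,\tilde N^\T z):z\in\R^n\}\big)^\downarrow .
\]
We only use the form with minors.

The second condition applies a sign test to the overall reactions that arise when species are eliminated. An {\em ordered basis} is a list of $s$ species whose rows of $N$ are linearly independent. Given an ordered basis, delete all other species and number the remaining ones $1,\dots,s$. Let $\PP_1$ be the set of pairs $(v,\tilde v)$ of corresponding columns of $N$ and $\tilde N$.

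Suppose that $\PP_j$ is defined and consists of pairs of vectors indexed by $j,\dots,s$. A pair in $\PP_j$ is a {\em pivot} if $v_j\ne0$. The {\em test at level $j$} requires
\[
v_j\tilde v_j>0\qquad\text{for every pivot }(v,\tilde v)\in\PP_j .
\]
If the test is passed and $j<s$, let $\PP_{j+1}$ consist of all pairs
\begin{equation}\label{eq:elim}
\Big(v-\frac{v_j}{v'_j}\,v',\ \ \tilde v-\frac{\tilde v_j}{\tilde v'_j}\,\tilde v'\Big),
\qquad (v,\tilde v)\in\PP_j,\quad (v',\tilde v')\in\PP_j\text{ a pivot},
\end{equation}
with the vanishing coordinate $j$ omitted. By induction, $\PP_j$ is closed under negation, and its vectors $v$ span $\R^{s-j+1}$. In particular, every level has a pivot.

\begin{dfn}
Condition (C2) holds if all tests are passed for all ordered bases. It {\em fails strictly} if, for some ordered basis and some $\nu$, the tests at the levels $j<\nu$ are passed and $v_\nu\tilde v_\nu<0$ for a pair in $\PP_\nu$.
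\end{dfn}

Both conditions consist of finitely many strict inequalities on $\tilde Y$, and both hold for $\tilde Y=Y$. Each tested entry $\tilde v_j$ is a rational function of $\tilde Y$ whose value at $\tilde Y=Y$ is $v_j\ne0$. Hence, for $\tilde Y$ outside a proper algebraic subset, (C2) either holds or fails strictly.

\begin{lem}\label{lem:C2C1}
(C2) implies (C1). For $s\le2$, the two conditions are equivalent.
\end{lem}

\begin{proof}
Let $\det N_{I,F}\ne0$, and choose an ordered basis that begins with $I$. Gaussian elimination on the columns in $F$ is a special case of~\eqref{eq:elim}. It brings $N_{I,F}$ and $\tilde N_{I,F}$ to triangular form, with the same order of the columns. Corresponding diagonal entries have positive product. For $s\le2$, the tests at the levels $1$ and $2$ are the conditions on the minors of order $1$ and $2$.
\end{proof}

\section{Main results}\label{sec:main}

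\subsection{Linear stability of complex-balanced equilibria}\label{sec:lin}

We compare $M_\kappa$ with the positive semidefinite matrix
\[
M^0_\kappa=\tfrac12\,Y(L_\kappa+L_\kappa^\T)Y^\T ,
\]
which has rank $s$ and does not involve the kinetic orders. Let $\mu_1\ge\dots\ge\mu_s>0$ be the nonzero eigenvalues of $M^0_\kappa D$. We call them the {\em relaxation rates}. They belong to the classical, detailed-balanced system with the same equilibrium and the symmetrized flux.

\begin{thm}\label{thm:lin}
\leavevmode
\begin{itemize}
\item[(a)] Assume (C1). There are constants $K$ and $C$ such that the following holds for all admissible graphs. For every pair $(\kappa,x^*)$, the map $J|_S$ has no eigenvalue in $[0,\infty)$, and $x^*$ is linearly stable if
\begin{equation}\label{eq:gap}
\mu_j\ge K\mu_{j+2},\qquad j=1,\dots,s-2 .
\end{equation}
For every flux $\kappa$ and every cube of side $\Lambda$ in $\R^n$, the points $\ln x^*$ in the cube that violate~\eqref{eq:gap} have measure at most $C\Lambda^{n-2}$.
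\item[(b)] Assume that (C1) fails. Then there are kinetic orders arbitrarily close to $\tilde Y$ and a flux on the complete graph such that $x^*$ is unstable for all $\ln x^*$ in a translate of an open cone.
\end{itemize}
\end{thm}

Since (C1) is open, it is therefore equivalent to the following property: for all kinetic orders near $\tilde Y$, all admissible graphs, and all fluxes, almost every $x^*$ is linearly stable. For $s\le2$, condition~\eqref{eq:gap} is void, and there are no exceptions.

The proof rests on a comparison of principal minors that is uniform in the flux.

\begin{pro}\label{pro:comp}
Assume (C1). Then $\det M_\kappa[I]\asymp\det M^0_\kappa[I]$ for all sets $I$ of species, all admissible graphs, and all fluxes $\kappa$.
\end{pro}

\begin{proof}
If the rows of $N_I$ are dependent, both minors vanish. So assume that they are independent. For $Z\in\R^{n\times V}$, put
\[
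\Delta(Z)=\det\big(Y_IL_\kappa Z_I^\T\big).
\]

First, we show that $\Delta(Z)\ge0$ whenever (C1) holds with $Z$ in place of $\tilde Y$. For $c\in\R^\Omega_>$, the Cauchy--Binet formula and (C1) give
\begin{equation}\label{eq:CB}
\det\big(N_I\diag(c)(Z_II_\Omega)^\T\big)>0 .
\end{equation}
Let $t>0$, and let $z$ lie in the kernel of $A_t=Y_I(L_\kappa+tI_\Omega I_\Omega^\T)Z_I^\T$. Apply Lemma~\ref{lem:lap}(i) to $h=Z_I^\T z$. It shows that $z$ lies in the kernel of a matrix as in~\eqref{eq:CB}, so $z=0$. Thus $\det A_t\ne0$ for all $t>0$. By~\eqref{eq:CB}, $\det A_t>0$ for large $t$. Hence $\Delta(Z)=\det A_0\ge0$.

Second, since (C1) is open, $\Delta$ is nonnegative on a cube centered at $\tilde Y$ that does not depend on $\kappa$. The polynomial $\Delta$ is affine in each entry of $Z$. Hence $\Delta(\tilde Y)$ is the mean of its values at the corners of the cube. Further, $\Delta(Y)$ is a linear combination of these values, with coefficients that do not depend on $\kappa$. As the values are nonnegative, $\Delta(Y)\le C\Delta(\tilde Y)$. The same argument with a cube centered at $Y$ gives the reverse bound. Thus $\det M_\kappa[I]=\Delta(\tilde Y)\asymp\Delta(Y)$.

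Third, $P=M^0_\kappa[I]$ is positive definite. By Lemma~\ref{lem:lap}(iii),
\[
Y_IL_\kappa Y_I^\T=P^{1/2}(\mathrm I+H)P^{1/2}
\]
with a skew-symmetric matrix $H$ of bounded norm. Hence $1\le\det(\mathrm I+H)\le C$, and $\Delta(Y)\asymp\det P$.
\end{proof}

We use a known criterion, with a constant that is not optimal.

\begin{fac}[\cite{KV}]\label{fac:KV}
Let $a_0,\dots,a_s>0$ and $a_ja_{j+1}>5\,a_{j-1}a_{j+2}$ for $j=1,\dots,s-2$. Then all roots of $\sum_ja_j\lambda^{s-j}$ have negative real part.
\end{fac}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Since $\im J\subseteq S$, the characteristic polynomial of $J|_S$ is $\sum_{j=0}^sa_j\lambda^{s-j}$ with
\[
a_j=\sum_{|I|=j}\det M_\kappa[I]\prod_{i\in I}\frac1{x_i^*}.
\]

(a) By Proposition~\ref{pro:comp}, $a_j$ is comparable to the $j$th elementary symmetric function of the relaxation rates. Hence $a_j\asymp\mu_1\cdots\mu_j$. In particular, $a_j>0$, which excludes eigenvalues in $[0,\infty)$. Moreover,
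\[
\frac{a_ja_{j+1}}{a_{j-1}a_{j+2}}\asymp\frac{\mu_j}{\mu_{j+2}} .
\]
For large $K$, Fact~\ref{fac:KV} gives linear stability under~\eqref{eq:gap}.

To bound the measure, apply the Cholesky factorization to $D^{1/2}M^0_\kappa D^{1/2}$, always pivoting on the largest diagonal entry. This selects distinct species $i_1,\dots,i_s$ and gives
\[
D^{1/2}M^0_\kappa D^{1/2}=\sum_{j=1}^s\pi_jh_jh_j^\T,\qquad
\pi_j=\frac1{x^*_{i_j}}\cdot\frac{\det M^0_\kappa[i_1,\dots,i_j]}{\det M^0_\kappa[i_1,\dots,i_{j-1}]} .
\]
Here $\pi_1\ge\dots\ge\pi_s$ and $|h_j|=1$. The vector $h_j$ has the entry $1$ at $i_j$ and vanishes at $i_1,\dots,i_{j-1}$. So the singular values of the matrix $(h_1,\dots,h_s)$ are bounded above and below in terms of $n$, and $\mu_j\asymp\pi_j$.

If~\eqref{eq:gap} fails at $j$, then $\pi_j\asymp\pi_{j+1}\asymp\pi_{j+2}$. For fixed $\kappa$ and a fixed list of species, this confines both $\ln x^*_{i_j}-\ln x^*_{i_{j+1}}$ and $\ln x^*_{i_{j+1}}-\ln x^*_{i_{j+2}}$ to intervals of bounded length. There are finitely many lists, and the bound follows.

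(b) Choose $I$ and $F$ that violate (C1). The columns of $I_\Omega$ in $F$ are independent, so every small perturbation of $\tilde N_{I,F}$ comes from a small perturbation of $\tilde Y$. Thus we may assume $\det N_{I,F}\det\tilde N_{I,F}<0$. On the complete graph, put the flux $1$ on the pairs in $F$ and their reverses, and the flux $t$ on all other pairs. As $t\to0$, the matrix $M_\kappa[I]$ tends to $N_{I,F}\tilde N_{I,F}^\T$. Fix $t>0$ with $\det M_\kappa[I]<0$.

If $x^*_i/x^*_l$ is small enough for all $i\in I$ and $l\notin I$, then the term with index $I$ dominates $a_{|I|}$, and $a_{|I|}<0$. A monic real polynomial with a negative coefficient has a root with positive real part.
\end{proof}

\subsection{Nonlinear stability}\label{sec:nonlin}

\begin{dfn}
The pair $(\kappa,x^*)$ is {\em $K$-separated} if, for all species $a\ne b$ and all edges $e,e'$,
\[
\frac{\kappa_e/x^*_a}{\kappa_{e'}/x^*_b}\notin(K^{-1},K).
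\]
A {\em $\Gamma$-modulation} of $\kappa$ is a piecewise continuous family of fluxes $\kappa'(t)$ with $\Gamma^{-1}\kappa\le\kappa'(t)\le\Gamma\kappa$.
\end{dfn}

For fixed $\kappa$, the points $\ln x^*$ that are not $K$-separated lie in finitely many slabs. In a cube of side $\Lambda$, they have measure at most $C\Lambda^{n-1}\ln K$, uniformly in $\kappa$. Constant rate constants correspond to $\Gamma=1$.

\begin{thm}\label{thm:nonlin}
\leavevmode
\begin{itemize}
\item[(a)] Assume (C2). There is a constant $\Theta$ such that, for all $R>0$ and $\Gamma\ge1$, there is $K$ with the following property. For every admissible graph and every $K$-separated pair $(\kappa,x^*)$, there is $\gamma>0$ such that
\[
|u(t)|\le\Theta\,\mathrm e^{-\gamma t}\,|u(0)|,\qquad t\ge0,
\]
for every $\Gamma$-modulation $\kappa'$ and every solution of $\dot x=f_{\kappa'(t)}(u)$ with $x(0)\in x^*+S$ and $|u(0)|\le R$.
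\item[(b)] Assume that (C2) fails strictly. There is $\Gamma$ such that, for every $K$, some $K$-separated pair $(\kappa,x^*)$ on the complete graph has a periodic $\Gamma$-modulation under which $x^*$ is unstable in its class.
\end{itemize}
\end{thm}

The proof of (a) converts (C2) into linear functionals that decrease along the reduced dynamics. Fix an ordered basis, and let $z$ and $\xi$ be vectors indexed by $j,\dots,s$. We call $z$ {\em compatible} with $\xi$ if
\[
v\cdot z>0\quad\Longrightarrow\quad\tilde v\cdot\xi>0\qquad\text{for all }(v,\tilde v)\in\PP_j .
\]

\begin{lem}\label{lem:ext}
Assume (C2). Let $j<s$ and $\xi=(\xi_j,\xi')$, and let $z'$ be compatible with $\xi'$. Then one of $\pm e_j$ is compatible with $\xi$, or there is $z_j\in\R$ such that $(z_j,z')$ is compatible with $\xi$.
\end{lem}

\begin{proof}
For a pivot $\pi=(v,\tilde v)\in\PP_j$, define $\alpha_\pi$ and $\beta_\pi$ by
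\[
\tilde v\cdot(\alpha_\pi,\xi')=0,\qquad v\cdot(\beta_\pi,z')=0 .
\]
Then $\tilde v\cdot\xi=\tilde v_j(\xi_j-\alpha_\pi)$, and $\tilde v_j$ has the sign of $v_j$. If $\xi_j$ is larger than all $\alpha_\pi$, then $e_j$ is compatible with $\xi$. If it is smaller than all of them, then $-e_j$ is. So assume
\[
\min_\pi\alpha_\pi\le\xi_j\le\max_\pi\alpha_\pi ,
\]
and put $z_j=\max\{\beta_\pi:\alpha_\pi\le\xi_j\}$ and $z=(z_j,z')$.

Compatibility of $z'$, applied to the pair~\eqref{eq:elim} formed from two pivots, says that $\beta_\pi>\beta_{\pi'}$ implies $\alpha_\pi>\alpha_{\pi'}$. Hence $z_j>\beta_\pi$ implies $\xi_j>\alpha_\pi$. By the definition of $z_j$, also $z_j<\beta_\pi$ implies $\xi_j<\alpha_\pi$. This settles all pivots.

Finally, let $(v,\tilde v)\in\PP_j$ with $v_j=0$ and $v\cdot z>0$. Compatibility of $z'$, applied to the pair formed with a pivot $\pi$, gives $\tilde v\cdot(\alpha_\pi,\xi')>0$. This holds for all $\pi$, and $\xi_j$ is a convex combination of the $\alpha_\pi$. Hence $\tilde v\cdot\xi>0$.
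\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonlin}(a)]
Choose $\varepsilon\in(0,1]$ such that
\begin{equation}\label{eq:eps}
\varepsilon\sum_{l>j}|\tilde v_l|<|\tilde v_j|
\end{equation}
for every ordered basis, every level $j$, and every pivot in $\PP_j$. Put
\[
\theta_j=(2/\varepsilon)^{j-1},\qquad\Theta=2\theta_s,\qquad\|\xi\|=\max_j\theta_j|\xi_j| .
\]

Suppose that the assertion fails for some $R$ and $\Gamma$. Then there is a sequence of $K$-separated counterexamples $(\kappa,x^*)$ with $K\to\infty$. We pass to subsequences freely and show that the assertion holds far out in the sequence. The symbols $O$ and $o$ refer to this limit. They are uniform over bounded sets of the coordinates $\xi$ introduced below and over all fluxes $\kappa'$ with $\Gamma^{-1}\kappa\le\kappa'\le\Gamma\kappa$.

\medskip\noindent{\em Step 1: Adapted coordinates.}
We may assume that the graph is fixed, that the order of the concentrations $x^*_a$ is fixed, and that all ratios $\kappa_e/\kappa_{e'}$ converge in $[0,\infty]$. By separation, the ratio of any two concentrations tends to $0$ or $\infty$. The edges split into classes $E_1,\dots,E_q$ of comparable fluxes. Let $c_p$ be the flux on a fixed edge in $E_p$, and number the classes so that $c_{p+1}/c_p\to0$. Let $S^p$ be the span of the reaction vectors of the edges in $E_1\cup\dots\cup E_p$. Then $S^q=S$.

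The {\em leading species} of a nonzero vector is the least abundant species in its support. Let $B^p$ be the set of leading species of the vectors in $S^p$. Then $|B^p|=\dim S^p$ and $B^p\subseteq B^{p+1}$. Put $B=B^q$. For $i\in B$, let $p(i)$ be the least $p$ with $i\in B^p$. By row reduction, there is $b_i\in S^{p(i)}$ with leading species $i$ and $(b_i)_i=1$ that vanishes on $B^{p(i)}\setminus\{i\}$. The vectors $b_i$ with $p(i)\le p$ form a basis of $S^p$.

Put $r_i=c_{p(i)}/x^*_i$. By separation, we can number the species in $B$ as $1,\dots,s$ so that $r_{i+1}/r_i\to0$. This is the ordered basis that we use.

If $l\in B$, $l\ne i$, and $(b_i)_l\ne0$, then $l$ is more abundant than $i$, and $p(l)>p(i)$. Hence $r_l/r_i\to0$, that is, $l>i$. Thus
\begin{equation}\label{eq:tri}
(b_i)_i=1,\qquad (b_i)_l=0\quad\text{for }l\in B,\ l<i .
\end{equation}

Define coordinates $\xi\in\R^s$ on the class by
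\[
x-x^*=\sum_{i=1}^sx_i^*\,(\mathrm e^{\xi_i}-1)\,b_i .
\]
Apart from $i$, the vector $b_i$ involves only species that are much more abundant than $i$. Therefore,
\begin{equation}\label{eq:uxi}
u_i=\xi_i+o(|\xi|)\quad(i\in B),\qquad u_l=o(|\xi|)\quad(l\notin B).
\end{equation}
Conversely, solve the triangular system in the order of abundance. This shows that every point of the class with $|u|\le R$ has such coordinates, with $\xi_i=u_i+o(|u|)$.

Expand $f_{\kappa'}(u)=\sum_ic_{p(i)}\,g_i\,b_i$. The dynamics becomes
\begin{equation}\label{eq:xi}
\frac{d}{dt}\,\mathrm e^{\xi_i}=r_i\,g_i(\xi),\qquad g(\xi)=O(|\xi|).
\end{equation}
To see the bound, use the balance of $\kappa'$ to write
\[
f_{\kappa'}(u)=\sum_{(i\to i')\in E}\kappa'_{i\to i'}\big(\mathrm e^{\tilde y(i)\cdot u}-1\big)\big(y(i')-y(i)\big),
\]
and note that only the classes $E_p$ with $p\ge p(l)$ contribute to the coefficient of $b_l$.

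\medskip\noindent{\em Step 2: Reduced velocities.}
For $\xi\in[-\Theta,\Theta]^s$, let $F_1(\xi)$ be the convex hull of all subsequential limits of $g(\rho\bar\xi)/\rho$. Here $\bar\xi\to\xi$, while $\rho\in(0,\Theta R]$ and $\kappa'$ may vary along the sequence. Recursively, put
\[
F_{j+1}(\xi')=\conv\big\{w':\ (0,w')\in F_j(\xi_j,\xi')\text{ for some }|\xi_j|\le\Theta\big\}.
\]
The arguments and the elements of $F_j$ are indexed by $j,\dots,s$. The sets $F_j(\xi)$ are convex, uniformly bounded, and possibly empty. By Carath\'eodory's theorem, every $F_j$ has a closed graph.

Let $z\ne0$ be indexed by $j,\dots,s$, and extend it by zero to all species. Define
\[
p(z)=\min\{p(i): i\ge j,\ z\cdot b_i\ne0\},\qquad
\hat z_i=\begin{cases}z\cdot b_i&\text{if }p(i)=p(z),\\0&\text{otherwise,}\end{cases}
\]
for $i\ge j$. By~\eqref{eq:tri}, $p(z)$ is well defined, and $z=\pm e_j$ gives $\hat z=\pm e_j$. We claim that, at every level $j$,
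\begin{equation}\label{eq:claim}
z\ne0\text{ compatible with }\xi,\quad w\in F_j(\xi)\qquad\Longrightarrow\qquad\hat z\cdot w<0 .
\end{equation}

Let $j=1$ and $p=p(z)$. At the point with coordinates $\rho\bar\xi$, we have
\[
z\cdot f_{\kappa'}(u)=c_p\big(\hat z\cdot g+o(\rho)\big).
\]
Put $\zeta=Y^\T z$ and $h=\exp(\tilde Y^\T u)$. By compatibility and~\eqref{eq:uxi}, there is $\gamma_0>0$ such that, eventually, $\zeta_i>\zeta_{i'}$ implies $h_i\ge h_{i'}+\gamma_0\rho$ for $(i,i')\in\Omega$. Since $z$ is not orthogonal to $S^p$, some edge $i\to i'$ in $E_1\cup\dots\cup E_p$ has $\zeta_i\ne\zeta_{i'}$. Lemma~\ref{lem:lap}(ii) gives
\[
z\cdot f_{\kappa'}(u)\le-\gamma_1c_p\rho
\]
with a constant $\gamma_1>0$. This proves~\eqref{eq:claim} for $j=1$.

Now assume~\eqref{eq:claim} at level $j$, and let $z'\ne0$ be compatible with $\xi'$ at level $j+1$. By convexity, it suffices to consider $w'$ such that $w=(0,w')\in F_j(\xi)$ with $\xi=(\xi_j,\xi')$. Since $w_j=0$, neither of $\pm e_j$ is compatible with $\xi$. By Lemma~\ref{lem:ext}, some $z=(z_j,z')$ is compatible with $\xi$, and hence $\hat z\cdot w<0$.

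By~\eqref{eq:tri}, $z\cdot b_i=z'\cdot b_i$ for $i>j$. If $p(z)<p(z')$, then $\hat z$ is a multiple of $e_j$, which contradicts $w_j=0$. Hence $p(z)=p(z')$, and $\hat z$ agrees with $\hat z'$ at all indices $i>j$. Thus $\hat z'\cdot w'<0$, and~\eqref{eq:claim} is proved.

\medskip\noindent{\em Step 3: Correctors.}
Fix $\nu\in\{1,\dots,s\}$ and $\sigma\in\{+1,-1\}$, and consider the box
\[
Q=\{\xi:\ \xi_\nu=\sigma,\quad|\xi_l|\le\varepsilon\ \ (l>\nu),\quad|\xi_l|\le\Theta\ \ (l<\nu)\}.
\]
Write $\xi_{\ge j}=(\xi_j,\dots,\xi_s)$. Put $\omega_\nu=\sigma$ and $\omega_l=0$ for $l>\nu$. We construct smooth functions $\omega_j(\xi_{\ge j})$ for $j<\nu$ such that, for all $j\le\nu$,
\begin{equation}\label{eq:omega}
\sum_{l\ge j}\omega_l\,w_l<0\qquad\text{for }\xi\in Q,\ w\in F_j(\xi_{\ge j}).
\end{equation}

For $j=\nu$, this follows from~\eqref{eq:claim}, because~\eqref{eq:eps} makes $\sigma e_\nu$ compatible with $\xi_{\ge\nu}$. Assume~\eqref{eq:omega} for $j+1$, and fix $\xi_{\ge j}$. The compact convex set
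\[
\Big\{\Big(w_j,\ \sum_{l>j}\omega_lw_l\Big):\ w\in F_j(\xi_{\ge j})\Big\}\subset\R^2
\]
does not meet the ray $\{0\}\times[0,\infty)$. Separate the two sets strictly by a line. By compactness, the line can be chosen non-vertical. Hence there is a number $a$ with $aw_j+\sum_{l>j}\omega_lw_l<0$ on $F_j(\xi_{\ge j})$.

Since $F_j$ is bounded and has a closed graph, the same $a$ works in a neighborhood of $\xi_{\ge j}$. A smooth partition of unity now yields $\omega_j$.

Take $j=1$ in~\eqref{eq:omega}. By compactness and the definition of $F_1$, there is $\gamma_2>0$ such that, eventually,
\begin{equation}\label{eq:margin}
\omega(\xi)\cdot g(\rho\xi)\le-\gamma_2\rho\qquad\text{for }\xi\in Q,\ 0<\rho\le\Theta R,
\end{equation}
for all fluxes $\kappa'$ under consideration.

\medskip\noindent{\em Step 4: The Lyapunov function.}
Extend $\omega$ to the cone over $Q$ as a homogeneous function of degree zero. For $j<\nu$, the function $\omega_j$ still depends only on $\xi_{\ge j}$, and its derivatives are $O(1/|\xi_\nu|)$. On this cone, define
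\[
W(\xi)=\mathrm e^{\xi_\nu}+\sigma\sum_{j<\nu}\frac{r_\nu}{r_j}\int_0^{\xi_j}\omega_j(\tau,\xi_{j+1},\dots,\xi_s)\,\mathrm e^\tau\,d\tau,
\qquad H_{\nu,\sigma}=\sigma\theta_\nu\ln W .
\]
Then $H_{\nu,\sigma}=\theta_\nu\sigma\xi_\nu+o(|\xi|)$. Since $|\xi_j|\le\Theta|\xi_\nu|$, the derivative of the $j$th integral with respect to $\xi_l$, $l>j$, is $O(1)$. For $\|\xi\|\le\Theta R$, equations~\eqref{eq:xi} and~\eqref{eq:margin} give
\begin{equation}\label{eq:Wdot}
\frac{\sigma\dot W}{r_\nu}=\omega\cdot g+\sum_{j<\nu}\ \sum_{l>j}\frac{r_l}{r_j}\,O(|\xi|)\le-\big(\gamma_2-o(1)\big)|\xi_\nu| .
\end{equation}

Let $0<\|\xi\|\le\Theta R$. If $\theta_\nu\sigma\xi_\nu\ge\frac12\|\xi\|$, then $\xi$ lies in the cone belonging to $(\nu,\sigma)$, by the choice of the weights $\theta_j$. Let $H(\xi)$ be the maximum of $H_{\nu,\sigma}(\xi)$ over these pairs $(\nu,\sigma)$. Eventually, all errors $|H_{\nu,\sigma}-\theta_\nu\sigma\xi_\nu|$ are at most $\frac18\|\xi\|$. Hence
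\[
\tfrac78\|\xi\|\le H(\xi)\le\tfrac98\|\xi\| ,
\]
and the maximum is attained only at pairs with $\theta_\nu\sigma\xi_\nu\ge\frac34\|\xi\|$. So $H$ is locally the maximum of a fixed finite set of smooth functions. By~\eqref{eq:Wdot}, we have $\dot H\le-\gamma H$ almost everywhere along solutions, where $\gamma$ is a positive constant times $r_s$.

If $|u(0)|\le R$, then $\|\xi(0)\|\le(1+o(1))\,\theta_s|u(0)|$. It follows that
\[
\|\xi(t)\|\le\tfrac97(1+o(1))\,\theta_s\,\mathrm e^{-\gamma t}|u(0)|<\Theta R .
\]
Thus the solution stays in the region where $H$ decreases, and it exists for all $t\ge0$. With~\eqref{eq:uxi}, we obtain $|u(t)|\le\Theta\mathrm e^{-\gamma t}|u(0)|$. This contradicts the choice of the sequence.
\end{proof}

For the converse, we realize the elimination~\eqref{eq:elim} by switching between fluxes on nested time scales.

\begin{proof}[Proof of Theorem~\ref{thm:nonlin}(b)]
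Let $B=(1,\dots,s)$ be an ordered basis for which (C2) fails strictly at level $\nu$. Let $\MM_1$ be the convex cone of the matrices $M_\kappa[B]$, where $\kappa$ is a flux on the complete graph. For a matrix $A$ indexed by $j,\dots,s$ with $A_{jj}>0$, let $A/j$ be the Schur complement of the entry $A_{jj}$. Let $\MM_{j+1}$ consist of the finite positive combinations of the matrices $A/j$ with $A\in\MM_j$ and $A_{jj}>0$.

For $j\le\nu$, the closure of $\MM_j$ contains $v\tilde v^\T$ for all $(v,\tilde v)\in\PP_j$. For $j=1$, concentrate the flux on one reversible pair of edges. For the induction step, let $(v',\tilde v')$ be a pivot, and let $(\bar v,\bar w)$ be the pair~\eqref{eq:elim}. Then
\[
\big(v\tilde v^\T+v'\tilde v'^\T\big)/j=\frac{v_j'\tilde v_j'}{v_j\tilde v_j+v_j'\tilde v_j'}\ \bar v\,\bar w^\T .
\]
The numerator and the denominator are positive, since the test at level $j<\nu$ is passed. Hence the Schur complement is continuous at this matrix, and the step follows. In particular, $\MM_\nu$ contains a matrix $A$ with $A_{\nu\nu}<0$.

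We prove the following statement by descending induction on $j\le\nu$.

\begin{itemize}
\item[$(*_j)$] There is a finite set $\mathcal A_j\subset\MM_j$ with this property. For every $K$, there are $D=\diag(d_j,\dots,d_s)$ with $d_l\ge Kd_{l+1}>0$ and a finite product of matrices $\exp(-tAD)$, with $t>0$ and $A\in\mathcal A_j$, whose spectral radius exceeds $1$.
\end{itemize}

For $j=\nu$, take the matrix just found. If $d_\nu$ is large, then $AD$ has negative trace, and one factor suffices.

Assume $(*_{j+1})$. Choose a finite set $\mathcal A_j$ such that every element of $\mathcal A_{j+1}$ is a positive combination of Schur complements of elements of $\mathcal A_j$. Given $K$, take $D'$ and a product from $(*_{j+1})$. By the Lie--Trotter formula, some finite product of matrices $\exp(-t(A/j)D')$ with $A\in\mathcal A_j$ also has spectral radius greater than $1$. For $D=\diag(d_j,D')$ and $t>0$,
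\begin{equation}\label{eq:tikh}
\exp(-tAD)\longrightarrow\begin{pmatrix}0&0\\ *&\exp(-t(A/j)D')\end{pmatrix}\qquad\text{as }d_j\to\infty .
\end{equation}
Indeed, let $(\eta_j,\eta')$ solve $\dot\eta=-AD\eta$, and let $(A_{jj},a)$ be the first column of $A$. Then
\[
\dot\eta_j=-A_{jj}d_j\eta_j+O(|\eta'|),\qquad
\frac{d}{dt}\Big(\eta'-\frac{a}{A_{jj}}\,\eta_j\Big)=-(A/j)D'\eta' .
\]
Gronwall's inequality bounds $\eta$ on $[0,t]$, uniformly in $d_j$. Then $\eta_j\to0$ at all positive times, and~\eqref{eq:tikh} follows. By~\eqref{eq:tikh} and the continuity of the spectral radius, $(*_j)$ holds for large $d_j$.

Let $\kappa$ be the flux $1$ on all edges of the complete graph. The finitely many fluxes that define $\mathcal A_1$ lie within a fixed factor $\Gamma$ of $\kappa$. Given $K$, apply $(*_1)$ and put $x_i^*=1/d_i$ for $i\in B$. The product defines a periodic, piecewise constant $\Gamma$-modulation.

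Choose the remaining concentrations very large and well separated, so that $(\kappa,x^*)$ is $K$-separated. The species in $B$ are coordinates on $S$. As the remaining concentrations tend to infinity, the linearization on $S$ tends to $-M_{\kappa'}[B]\diag(d_1,\dots,d_s)$. Hence the derivative of the period map at $x^*$ has spectral radius greater than $1$, and $x^*$ is unstable.
\end{proof}

\subsection{Deficiency zero and examples}\label{sec:def0}

If the CBE exists and is unique for all rate constants, then both theorems can be stated directly in terms of $k$.

\begin{cor}\label{cor:def0}
Let $G$ be admissible, $\delta=0$, and $S=\R^n$. Choose $\ln k$ uniformly at random in $[-\Lambda,\Lambda]^E$.
\begin{itemize}
\item[(a)] Under (C1), system~\eqref{eq:ode} has exactly one positive steady state $x^*$ for every $k$, and $x^*$ is a CBE. It is linearly stable with probability $1-O(\Lambda^{-2})$.
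\item[(b)] Under (C2), and for every $R$, the basin of attraction of $x^*$ contains $\{x:|\ln(x/x^*)|\le R\}$ with probability $1-O_R(\Lambda^{-1})$.
\end{itemize}
\end{cor}

\begin{proof}
By Lemma~\ref{lem:C2C1}, (C1) holds in both cases. It gives $\tilde S=\R^n$ and hence $\tilde\delta=0$. By Theorem~\ref{thm:exist}, there is exactly one CBE. Since $\delta=0$, the matrix $Y$ is injective on $\im I_\Omega$, so every positive steady state is a CBE.

For $h\in\R^n$, replace $\ln k_{i\to i'}$ by $\ln k_{i\to i'}-\tilde y(i)\cdot h$. This preserves the flux and translates $\ln x^*$ by $h$. Since $\tilde S=\R^n$, these translations of $\ln k$ form a subspace of dimension $n$. On each coset of this subspace, the cube corresponds to a set of points $\ln x^*$ of diameter $O(\Lambda)$. There, the exceptional points have measure $O(\Lambda^{n-2})$ by Theorem~\ref{thm:lin}, and $O_R(\Lambda^{n-1})$ by Theorem~\ref{thm:nonlin}. Both bounds are uniform in the flux, and Fubini's theorem completes the proof.
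\end{proof}

\begin{exa}[Lotka reactions]
As in~\cite{MR22}, take one component with the stoichiometric complexes $\mathsf 0$, $\mathsf X$, $\mathsf Y$ and the kinetic-order complexes $\alpha\mathsf X$, $\mathsf X+\beta\mathsf Y$, $\mathsf Y$. Up to reversal of columns,
\[
N=\begin{pmatrix}1&0&-1\\0&1&1\end{pmatrix},\qquad
\tilde N=\begin{pmatrix}1-\alpha&-\alpha&-1\\ \beta&1&1-\beta\end{pmatrix}.
\]
Conditions (C1) and (C2) coincide. They say that $\alpha<1$, $\beta<1$, and $1-\alpha+\alpha\beta>0$. Since $s=2$, the CBE is then linearly stable for all rate constants, and Theorem~\ref{thm:nonlin} applies to every admissible graph.
\end{exa}

\begin{exa}[S-systems]\label{exa:S}
Consider
\[
\dot x_i=k_i^+x^{g_i}-k_i^-x^{h_i},\qquad i=1,\dots,n,
\]
with the components $\mathsf 0\rightleftarrows\mathsf X_i$. Up to sign, every level has only one pivot, so~\eqref{eq:elim} is Gaussian elimination. Both conditions say that the matrix with the rows $h_i-g_i$ is a $P$-matrix. For such S-systems, in any dimension, both parts of Corollary~\ref{cor:def0} apply.

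Example~I is of this type. For fixed flux, its unstable equilibria fill a tube around a line in the space of the points $\ln x^*$. Hence the exponent $n-2$ in Theorem~\ref{thm:lin} cannot be lowered.
\end{exa}

\begin{exa}[The second condition is stronger]\label{exa:TP}
Take three species and four components $0\rightleftarrows v^{(e)}$. In component $e$, let the kinetic-order complexes be $0$ and $\tilde v^{(e)}$, where
\[
(v^{(1)},\dots,v^{(4)})=\begin{pmatrix}1&1&1&1\\1&2&3&5\\1&4&9&25\end{pmatrix},\qquad
(\tilde v^{(1)},\dots,\tilde v^{(4)})=\begin{pmatrix}1&1&1&1\\1&3&4&5\\1&9&16&25\end{pmatrix}.
\]
All minors of these Vandermonde matrices are positive. Hence (C1) holds, and $(z,N^\T z)$ and $(z,\tilde N^\T z)$ realize the same sign vectors. By the Cauchy--Binet formula, all minors of $-J$ are positive, so $J$ is sign-symmetric. By Theorem~\ref{thm:MR}, every CBE is linearly stable, for all rate constants.

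The tests at the levels $1$ and $2$ are passed. Eliminate the first species from the reactions $4$ and $1$, and from the reactions $3$ and $2$. This gives the pairs
\[
\big((4,24),(4,24)\big)\qquad\text{and}\qquad\big((1,5),(1,7)\big).
\]
Eliminating the second species from these gives the pair $(-1,1)$, so (C2) fails strictly. By Theorem~\ref{thm:nonlin}(b), bounded periodic fluxes destabilize CBE with arbitrarily well separated time scales.
\end{exa}

\subsection{Epilogue on the sign conditions}\label{sec:epi}

For all networks, we have
\[
\tilde Y=Y\quad\Longrightarrow\quad\text{(C2)}\quad\Longrightarrow\quad\text{(C1)} .
\]
The second implication is an equivalence for $s\le2$ and for S-systems, but not in general.

The difference has a simple origin. With constant fluxes, the linearization removes a fast species by a Schur complement, whose entries are quotients of minors. With varying fluxes, the slow species see averages of different Schur complements. These averages are then reduced again, and (C2) records the signs that arise. Example~\ref{exa:TP} shows that the signs of the minors do not determine them, even for sign-symmetric Jacobian matrices.

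The necessity in Theorem~\ref{thm:nonlin} uses modulated fluxes. We have not determined the weakest condition for large basins under constant fluxes, nor when the basin is the entire class.

\end{document}
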